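# A short proof of the micromode theorem for Student-t posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Grazzi and Roberts showed that extreme observations create local modes in the posterior of a Student-t location model. They also estimated the width of these modes and the time the Zig-Zag sampler needs to leave them. We give a short, self-contained proof of all three statements. The score is controlled by one deterministic inequality, the mode is the fixed point of a contraction, and the mean exit time is an explicit integral. The proof needs only a tail condition on the norm of the data. It also gives the exact asymptotic width and, for tail index below one, the exact asymptotic mean exit time.

## 1. Introduction

### Previous results

Reeds [8] studied the local maxima that extreme observations create in the one-dimensional Cauchy location likelihood with Cauchy data. He proved that the number of non-global local maxima is asymptotically Poisson with mean $1/\pi$.

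Agrawal, Grazzi and Roberts [1] treated every dimension, every Student-t model, and isotropic data with polynomial tails. Their main result has three parts:

- existence, uniqueness and location of the "micromode" (Theorem 2.3);
- its width, up to constant factors (Theorem 2.4);
- the order of the Zig-Zag exit time (Theorem 2.5).

Theirs is the only proof in this generality that I know of. It passes through eighteen auxiliary results, and its last part builds on Monmarché's renewal analysis [7]. We prove all three parts, on the same event and with the same explicit bounds, without using any result of [1], [7] or [8].

### Setting

Fix $d\ge1$, $\nu>0$ and an integer $k\ge0$. Let $Y_1,\dots,Y_n$ be i.i.d. in $\mathbb R^d$ with
$$\mathbb P(|Y_1|>r)\sim Ar^{-\beta}\qquad(r\to\infty)\tag{1}$$
for some $A,\beta>0$. The assumptions of [1] include a radial density asymptotic to $K|y|^{-\beta-d}$, which implies (1) by integration. The posterior and its score are
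$$\pi(x)\propto\prod_j(\nu+|x-Y_j|^2)^{-(\nu+d)/2},\qquad S(x)=-\frac{\nabla\log\pi(x)}{\nu+d}=\sum_j s(x-Y_j),$$
where $s(u)=u/(\nu+|u|^2)$.

Let $Y$ be the observation with the $(k+1)$-th largest norm, with ties broken arbitrarily. Put
$$R=|Y|,\qquad \theta=Y/R,\qquad L=R/n.$$
A prime on a sum or minimum restricts it to the other $n-1$ observations. Following [1, 8], we separate the contribution of $Y$:
$$S(Y+u)=s(u)+F(u),\qquad F(u)={\sum_j}'s(Y+u-Y_j).$$
Define
$$\rho={\min_j}'|Y-Y_j|,\qquad \Delta=\sup_{|u|\le2L}\left|F(u)-(n-1)\frac{Y+u}{|Y+u|^2}\right|.$$

As in [1], the samples of different sizes are placed on any probability space on which $R/n^{1/\beta}$ converges almost surely, and the limit is called $G$. Lemma 1 constructs such a space. Let $c_\beta=0$ for $\beta<1$ and $c_1=2\sqrt\nu$. For fixed $\epsilon,\delta\in(0,\frac12)$, the events used in [1] are
$$A_n=\{L>2\sqrt\nu\},\qquad E_n=\Big\{G>c_\beta,\ \ \rho>\frac{R}{2n^\epsilon},\ \ \Delta<n^{1-1/\beta-\delta}\Big\}.$$

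The *width* of a local maximum $x^+$ is
$$W=\sup\{w:\ v\cdot S(x^++tv)>0\ \text{ for all }0<t<w\text{ and }|v|=1\}.$$

For the exit time, take $d=1$ and $k=0$, and reflect the data so that $Y>0$. The Zig-Zag process $Z_t=(X_t,V_t)$ of [3] moves with velocity $V_t=\pm1$ and reverses at rate $\lambda_{V_t}(X_t)$. The canonical and subsampling rates are, respectively,
$$\lambda_\pm(x)=(\nu+1)\big(\pm S(x)\big)_+\qquad\text{and}\qquad\lambda_\pm(x)=(\nu+1)\sum_j\big(\pm s(x-Y_j)\big)_+ .$$
Start at $(x^+,-1)$ and let $\tau$ be the hitting time of $x^+-W$. Let $T$ be the mean of $\tau$ given the data.

### The theorem

A statement holds "on $E_n$, for large $n$" if, for almost every outcome, it holds for all sufficiently large $n$ at which $E_n$ occurs. Limits are taken along these $n$. As in [1], thresholds and implied constants may depend on the outcome.

**Theorem.** *Assume (1) with $0<\beta\le1$.*

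**(a)** *$\mathbb P(E_n\mid A_n)\to1$, and $\mathbb P(A_n)\to\mathbb P(G>c_\beta)$, which equals $1$ if $\beta<1$.*

*On $E_n$, for large $n$, the event $A_n$ occurs and the following hold.*

**(b)** *$\pi$ has exactly one critical point $x^+$ with $|x^+-Y|\le\sqrt\nu$. It lies in the open ball, is a nondegenerate local maximum, and satisfies*
$$|x^+-Y|\le\frac{4\nu}{G+c_\beta}\,n^{1-1/\beta}.$$

**(c)** *Its width satisfies $W\sim\sqrt{L^2-4\nu}$, and*
$$\frac{G+c_\beta}{2}\,n^{1/\beta-1}-2\sqrt\nu<W<4G\,n^{1/\beta-1}+\sqrt\nu .$$

**(d)** *If $d=1$ and $k=0$, then $T\asymp n^{(1/\beta-1)(\nu+1)}$ for both choices of rates. If also $\beta<1$, then $T\sim C_\kappa L^{\nu+1}$, where*
$$C_\kappa=2(\nu+1)I\int_0^1t^\nu(1-\kappa t)e^{-(\nu+1)t}\,dt,\qquad I=\int_{\mathbb R}(\nu+x^2)^{-(\nu+1)/2}\,dx,$$
*with $\kappa=1$ for the canonical rates and $\kappa=0$ for subsampling.*

Parts (a) and (b) give Theorem 2.3 of [1], and (c) gives Theorem 2.4. Part (d) gives the $O_{\mathbb P}$ bound of Theorem 2.5 and a matching lower bound.

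Two points of notation matter in this comparison. In [1], $G_k$ is introduced as a Gamma variable, but the proofs use it for $\lim R/n^{1/\beta}$, which is our $G$. Also, we use the definition of width given there in words. The displayed formula there omits the condition on smaller $t$ and would be infinite if read literally.

### What is new

The main contribution is the proof.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Score approximation | Decoupling of the order statistic, ball probabilities, truncation, vector concentration, Karamata estimates | Sum one deterministic inequality |
| Mode and width | Separate convexity, outward-gradient and minimisation lemmas | One fixed-point equation |
| Exit time | Renewal decomposition, an escape estimate from [7], five excursion lemmas | One integral for both samplers |

The argument also strengthens the result. It needs no density, isotropy or monotonicity assumption. The asymptotic equivalents in (c) and (d) are new. The bound on $\Delta$ improves from $n^{1-1/\beta-\delta}$ with $\delta<\frac12$ to $O_{\mathbb P}(n^{-1/\beta}\log n)$.

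### Tools

We use the strong law of large numbers, Banach's fixed-point theorem, and two further textbook facts.

- **Uniform order statistics.** Let $\Gamma_i$ be the partial sums of i.i.d. standard exponentials. Then $(\Gamma_i/\Gamma_{n+1})_{i\le n}$ is distributed as an ordered uniform sample on $(0,1)$. The idea of applying this to heavy-tailed sums is taken from [6].
- **Dynkin's formula** [4]. If $h(\cdot,\pm1)$ are $C^1$ and $\sigma$ is a bounded stopping time, then $\mathbb Eh(Z_\sigma)=h(Z_0)+\mathbb E\int_0^\sigma\mathcal Lh(Z_t)\,dt$, where
$$\mathcal Lh(x,v)=v\,\partial_xh(x,v)+\lambda_v(x)\big(h(x,-v)-h(x,v)\big).$$
No growth condition is needed, because the rates are bounded and the speed is one.

## 2. The other observations exert a nearly constant force

**Lemma 1.** *Assume (1) with $\beta\le1$. The samples can be coupled so that $R/n^{1/\beta}\to(A/\Gamma_{k+1})^{1/\beta}$ almost surely. In any coupling,*
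$$R/\rho=O_{\mathbb P}(1),\qquad \Delta=O_{\mathbb P}(n^{-1/\beta}\log n).$$

*Proof.* Let $q(p)=\inf\{r\ge0:\mathbb P(|Y_1|>r)\le p\}$. This function is nonincreasing, and (1) gives $q(p)\sim(A/p)^{1/\beta}$ as $p\to0$. Hence $q(p)=O(p^{-1/\beta})$ on $(0,1)$.

Realise the norms of the $n$-th sample, in decreasing order, as $r_i=q(\Gamma_i/\Gamma_{n+1})$. Then draw the observations from their conditional law given these norms. Since $\Gamma_i/i\to1$, almost surely
$$\frac{r_i}{n^{1/\beta}}\to\Big(\frac A{\Gamma_i}\Big)^{1/\beta}\ \text{ for each fixed }i,\qquad r_i=O\big((n/i)^{1/\beta}\big)\ \text{ uniformly in }i\le n.\tag{2}$$
We have $R=r_{k+1}$, and $\rho$ is at least the gap between $r_{k+1}$ and the nearest other $r_i$. The limits in (2) are distinct, so $R/\rho=O(1)$. Summing the second estimate in (2) gives $\sum_j|Y_j|=O(n^{1/\beta}\log n)$.

Now recall the inversion identity for nonzero vectors, which is checked by squaring:
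$$\left|\frac{\xi}{|\xi|^2}-\frac{\zeta}{|\zeta|^2}\right|=\frac{|\xi-\zeta|}{|\xi|\,|\zeta|}.$$
Apply it in $\mathbb R^{d+1}$ to $\xi=(x-y,\sqrt\nu)$ and $\zeta=(x,0)$, and discard the last coordinate on the left. This gives
$$\left|s(x-y)-\frac{x}{|x|^2}\right|\le\frac{|y|+\sqrt\nu}{|x|\,|x-y|}.\tag{3}$$
For large $n$, every $x$ with $|x-Y|\le2L=2R/n$ has $|x|\ge R/2$ and is at distance at least $\rho/2$ from the other observations. Summing (3) over those observations,
$$\Delta\le\frac4{R\rho}\sum_j(|Y_j|+\sqrt\nu)=O(n^{-1/\beta}\log n).$$
These almost sure bounds imply the $O_{\mathbb P}$ bounds, which depend only on the law of each sample. ∎

**Proof of (a).** By Lemma 1, $G$ has a positive density on $(0,\infty)$, and the last two conditions defining $E_n$ hold with probability tending to one. Since $L\sim Gn^{1/\beta-1}$, the indicator of $A_n$ tends almost surely to that of $\{G>c_\beta\}$. Thus both $E_n$ and $A_n$ differ from $\{G>c_\beta\}$ by events of vanishing probability. As $\mathbb P(G>c_\beta)>0$, part (a) follows. ∎

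In the rest of the proof we work on $E_n$, for large $n$. We claim that
$$\lim L\in(2\sqrt\nu,\infty],\qquad F(u)=\frac{\theta+o(1)}{L},\qquad \|DF(u)\|=o(1),\tag{4}$$
uniformly in $|u|\le2L$.

The first assertion follows from $G>c_\beta$, and it shows that $A_n$ occurs. The second holds because $L\Delta=O(n^{-\delta})$ and $(Y+u)/R=\theta+O(1/n)$.

For the third, the symmetric matrix $Ds(x)$ has eigenvalue $(\nu-|x|^2)/(\nu+|x|^2)^2$ along $x$, and eigenvalue $1/(\nu+|x|^2)$ orthogonally to $x$. So $\|Ds(x)\|\le|x|^{-2}$. Since $\rho>n^{1-\epsilon}L/2\ge4L$,
$$\|DF(u)\|\le 4n/\rho^2\le16\,n^{2\epsilon-1}/L^2\to0 .$$

## 3. The mode and its width

Put $\Phi(u)=-(\nu+|u|^2)F(u)$. Then
$$(\nu+|u|^2)\,S(Y+u)=u-\Phi(u).\tag{5}$$

**Proof of (b).** On the ball $|u|\le\sqrt\nu$, (4) gives
$$|\Phi(u)|\le\frac{2\nu}{L}(1+o(1)),\qquad \|D\Phi(u)\|\le2\sqrt\nu\,|F(u)|+2\nu\|DF(u)\|=\frac{2\sqrt\nu}{L}+o(1).$$
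Since $\lim2\sqrt\nu/L<1$, the map $\Phi$ is a contraction of this closed ball into its interior. Let $z$ be its unique fixed point. By (5), $x^+=Y+z$ is the only critical point within distance $\sqrt\nu$ of $Y$.

Differentiating (5) at $z$ gives $(\nu+|z|^2)DS(x^+)=\mathrm{Id}-D\Phi(z)$. This is positive definite because $\|D\Phi(z)\|<1$. So $x^+$ is a nondegenerate local maximum. Finally,
$$|z|=|\Phi(z)|\le\Big(\frac{2\nu}{G}+o(1)\Big)n^{1-1/\beta},$$
and $2\nu/G<4\nu/(G+c_\beta)$ because $G>c_\beta$. ∎

**Proof of (c).** By (4), the equation $z=\Phi(z)$ gives
$$z=-|z|\,\theta+o(1),\qquad L|z|=\nu+|z|^2+o(1).\tag{6}$$
Let $u=z+tv$ with $|v|=1$ and $0<t\le3L/2$, so that $|u|\le2L$. Subtracting $0=z-\Phi(z)$ from (5) gives
$$(\nu+|u|^2)S(Y+u)=tv+(|u|^2-|z|^2)F(u)+(\nu+|z|^2)\big(F(u)-F(z)\big).$$
Here $|u|^2-|z|^2=t(t+2v\cdot z)$. Take the inner product with $v/t$ and use (4). Uniformly in $t$ and $v$,
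$$\frac{\nu+|u|^2}{t}\;v\cdot S(x^++tv)=1+\frac{(t+2v\cdot z)(v\cdot\theta)}{L}+o(1).\tag{7}$$

Set $w=L-2|z|$. Then $w\asymp L$, because $|z|<\sqrt\nu$ and $\lim L>2\sqrt\nu$. The right side of (7) is at least $(w-t)/L+o(1)$ for every $v$. By (6), it equals $(w-t)/L+o(1)$ for $v=-\theta$.

So for each small fixed $\eta>0$, it is eventually positive for all $v$ and all $t\le w-\eta L$, and negative for $v=-\theta$ and $t=w+\eta L$. Hence $W\sim w$. By (6),
$$w^2=L^2-4(L|z|-|z|^2)=L^2-4\nu+o(1),$$
which gives $W\sim\sqrt{L^2-4\nu}$.

The explicit bounds follow from $W=w+o(L)$ and $L-2\sqrt\nu\le w\le L$, since $L\sim Gn^{1/\beta-1}$ and $(G+c_\beta)/2<G<4G$. ∎

## 4. The exit time

Let $d=1$, $k=0$ and $\theta=1$. Translate the line so that $Y$ is at the origin. Then $S=s+F$, the mode is $z<0$, and the exit point is $b=z-W$. Section 3 gives $|b|=L-|z|+o(L)<2L$.

All other observations lie in $(-\infty,-4L]$, so every summand of $F$ is positive on $[-2L,\infty)$. On $[b,z]$ we have $s<0$, and $S\le0$ by the definition of $W$. Therefore, with $\kappa$ as in the theorem,
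$$\lambda_-=(\nu+1)(|s|-\kappa F)\ \text{ on }[b,z],\qquad \lambda_-=0\ \text{ on }[0,\infty).\tag{8}$$
Both choices of rates satisfy $\lambda_+-\lambda_-=-\pi'/\pi$.

Explicit formulas for the mean passage times of two-velocity processes are classical; see [2, 5]. We prove the version we need.

**Lemma 2.** *With $H(x)=\dfrac{2}{\pi(x)}\displaystyle\int_x^\infty\pi$, we have*
$$T=W+\int_b^z\lambda_-(x)H(x)\,dx.$$

*Proof.* Define
$$h(x,-1)=\int_b^x(1+\lambda_-H),\qquad h(x,1)=h(x,-1)+H(x).$$
Since $H'=(\lambda_+-\lambda_-)H-2$,
$$\mathcal Lh(x,-1)=-(1+\lambda_-H)+\lambda_-H=-1,$$
$$\mathcal Lh(x,1)=1+\lambda_-H+H'-\lambda_+H=-1.$$
With the data fixed, Dynkin's formula gives
$$\mathbb E(t\wedge\tau)+\mathbb E\,h(Z_{t\wedge\tau})=h(z,-1).\tag{9}$$
As $h\ge0$ for $x\ge b$, it follows that $\mathbb E\tau<\infty$.

As $x\to\infty$, $\pi(x)$ is asymptotic to a multiple of $x^{-n(\nu+1)}$, so $H(x)=O(x)$. By (8), $h$ then grows at most linearly on $[b,\infty)$. The speed is one, so $h(Z_{t\wedge\tau})$ is bounded by a constant times $1+\tau$.

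The process arrives at $b$ moving left, and almost surely does not switch at that instant. Thus $h(Z_\tau)=h(b,-1)=0$. Letting $t\to\infty$ in (9), dominated convergence gives $T=h(z,-1)$. ∎

**Proof of (d).** Let $f(x)=(\nu+x^2)^{-(\nu+1)/2}$. Rescaling $\pi$ does not change $H$, so we may take
$$\pi(x)=f(x)\exp\Big(-(\nu+1)\int_0^xF\Big).$$
By (4) and the positivity of $F$,
$$\pi(x)=f(x)\,e^{-(\nu+1)x/L+o(1)}\ \text{ uniformly on }[-2L,2L],\qquad \pi\le f\ \text{ on }[0,\infty).\tag{10}$$
Since $f$ is integrable, $H=O(1/f)$ on $[b,z]$. By (8), uniformly on this interval,
$$0\le\lambda_-H=O(|s|/f)=O\big((\nu+x^2)^{\nu/2}\big)=O(L^\nu).\tag{11}$$
Lemma 2 now gives $W\le T=O(L^{\nu+1})$. If $\beta=1$, then $W\asymp L\asymp1$, so $T\asymp1$, as claimed.

If $\beta<1$, then $L\to\infty$. Substituting $x=-Lt$ in Lemma 2,
$$\frac{T-W}{L^{\nu+1}}=\int_{|z|/L}^{|b|/L}L^{-\nu}\,\lambda_-(-Lt)\,H(-Lt)\,dt .$$
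The endpoints tend to $0$ and $1$, and the integrand is bounded by (11). Fix $t\in(0,1)$. By (10) and dominated convergence, $\int_{-Lt}^\infty\pi\to I$. Hence (4), (8) and (10) give
$$L\,\lambda_-(-Lt)\to(\nu+1)\Big(\frac1t-\kappa\Big),\qquad L^{-\nu-1}H(-Lt)\to2I\,t^{\nu+1}e^{-(\nu+1)t}.$$
By bounded convergence, the integral tends to $C_\kappa>0$. Since $W=o(L^{\nu+1})$ and $L\sim Gn^{1/\beta-1}$, this proves (d) and completes the proof of the theorem. ∎

## 5. Consequences

**The phase transition.** For $\beta<1$, part (d) gives
$$T/R\sim C_\kappa G^\nu\,n^{\nu/\beta-\nu-1}.$$
This tends to infinity exactly when $\nu>\beta/(1-\beta)$, which is the threshold found in [1]. At the threshold it tends to $C_\kappa G^\nu$.

**The cost of subsampling.** Integrating gives $C_1=2Ie^{-(\nu+1)}$. For $\beta<1$, subsampling therefore multiplies the mean exit time by a factor tending to
$$C_0/C_1=(\nu+1)\int_0^1t^\nu e^{(\nu+1)(1-t)}\,dt.$$
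For the Cauchy model $\nu=1$, this factor is $(e^2-3)/2\approx2.19$.

**No micromode when $\beta>1$** ([1, Theorem 2.2]). The coupling (2) is valid for every $\beta$. For $\beta>1$ it gives $R\asymp n^{1/\beta}$, $R/\rho=O(1)$ and $\sum_j|Y_j|=O(n)$. Sum (3) and use $|s|\le1/(2\sqrt\nu)$. Uniformly in $|x-Y|\le\sqrt\nu$,
$$|S(x)|\ge\frac{n-1}{R+\sqrt\nu}-O\Big(\frac n{R^2}\Big)-\frac1{2\sqrt\nu}\longrightarrow\infty .$$
So with probability tending to one, this ball contains no critical point.

## References

1. S. Agrawal, S. Grazzi and G. O. Roberts. On micromodes in Bayesian posterior distributions and their implications for MCMC. arXiv:2602.06931 (2026).
2. L. Angelani, R. Di Leonardo and M. Paoluzzi. First-passage time of run-and-tumble particles. *Eur. Phys. J. E* 37 (2014), 59. arXiv:1506.08046.
3. J. Bierkens, P. Fearnhead and G. Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. *Ann. Statist.* 47 (2019), 1288–1320.
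4. M. H. A. Davis. *Markov Models and Optimization.* Chapman & Hall, 1993, §26.
5. P. Hänggi and P. Talkner. First-passage time problems for non-Markovian processes. *Phys. Rev. A* 32 (1985), 1934–1937.
6. R. LePage, M. Woodroofe and J. Zinn. Convergence to a stable distribution via order statistics. *Ann. Probab.* 9 (1981), 624–632.
7. P. Monmarché. Piecewise deterministic simulated annealing. *ALEA* 13 (2016), 357–398. arXiv:1410.1656.
8. J. A. Reeds. Asymptotic number of roots of Cauchy location likelihood equations. *Ann. Statist.* 13 (1985), 775–784.
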